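\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\newcommand{\mc}{\mathcal}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Aa}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\uu}{\mathfrak u}
\newcommand{\perm}{\mathfrak S}
\newcommand{\bk}{\mathbf\Phi}
\newcommand{\ot}{\otimes}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tors}{\mathrm{torsion}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pps}[theorem]{Proposition}
\newtheorem{crl}[theorem]{Corollary}
\numberwithin{equation}{section}

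\begin{document}
\title[Tautological bundles on Hilbert schemes of Du Val surfaces]{Tautological bundles and the McKay correspondence for Hilbert schemes of points on Du Val surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a quasi-projective surface with Du Val singularities and $\X$ the associated smooth orbifold. We compute the image of any tensor product of tautological bundles under the McKay equivalence $\mathbf D^b(\X^{[n]})\to\mathbf D^b_{\perm_n}(\X^n)$. For smooth $X$ this is a theorem of Scala. The main step extends Haiman's vanishing theorem from symmetric groups to the wreath products $\Gamma^n\rtimes\perm_n$, for every finite $\Gamma\subset SL_2(\CC)$. One assertion of the smooth theory, the surjectivity of the multiplication map, is shown to fail for four points on the quadric cone, and is replaced by a saturation. Taking invariants, we compute the cohomology of the product of two tautological bundles, and of all exterior powers of the tautological bundle of a line bundle.
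\end{abstract}
\maketitle

\section*{Introduction}

This article extends to surfaces with Du Val singularities the description of tensor products of tautological bundles through the derived McKay correspondence.

For a smooth surface $X$, Bridgeland, King and Reid \cite{BKR} and Haiman \cite{Ha01} provide an equivalence $\bk:\mathbf D^b(X^{[n]})\to\mathbf D^b_{\perm_n}(X^n)$. Scala \cite{Sc09} identified $\bk(L^{[n]})$ with a \v Cech-type complex. He proved that $\bk((L^{[n]})^{\ot k})$ is a sheaf, namely $\bk(L^{[n]})^{\ot k}$ modulo torsion, and deduced the cohomology of $L^{[n]}\ot L^{[n]}$ and of $\Lambda^kL^{[n]}$, generalizing work of Danila \cite{Da}. These results were developed in \cite{Kr14,Sc15,Kr18}, always for smooth surfaces. The description of tensor products rests on Haiman's vanishing theorem \cite{Ha02}, which is a statement about $\CC^2$.

Suppose now that $X$ has Du Val singularities. Let $c:\X\to X$ be the associated smooth orbifold and $\X^{[n]}$ its Hilbert scheme of $n$ points, a crepant resolution $\mu:\X^{[n]}\to S^nX$. Haiman \cite{Ha03} conjectured a McKay correspondence for the local model of this situation. The work of Bezrukavnikov--Kaledin \cite{BK} and Losev \cite{Lo14} leads to an equivalence
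$$\bk:\mathbf D^b(\X^{[n]})\longrightarrow\mathbf D^b_{\perm_n}(\X^n),$$
which is the usual one for smooth $X$. Among quotient singularities this is the natural range, since for the others the McKay functor fails to be an equivalence already for $n=1$ \cite{IU}.

Let $E$ be a vector bundle on $\X$ and put $\bar E=c_*E$. For $\emptyset\ne I\subseteq\{1,\dots,n\}$, let $\Delta_I\subseteq\X^n$ be the reduced substack where the points indexed by $I$ have the same image in $X$. Let $E_I$ be the pull-back of $\bar E$ to $\Delta_I$, modulo torsion. The sheaves $\mc C^r_E=\bigoplus_{|I|=r+1}E_I$, with alternating sums of restrictions as differentials, form an equivariant complex. We prove that
\begin{equation*}\bk(E^{[n]})\simeq\mc C_E^\bullet.\tag{A}\end{equation*}
For vector bundles $E_1,\dots,E_k$ there is therefore a multiplication map
$$\alpha:\bk(E_1^{[n]})\ot\cdots\ot\bk(E_k^{[n]})\longrightarrow\mc K:=(\mc C^0_{E_1}\ot\cdots\ot\mc C^0_{E_k})/\tors.$$
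Let $j:X_\reg^n\to\X^n$ be the inclusion. Our main result is that, for all $n$ and $k$, the image of the tensor product is concentrated in degree zero and is the saturation of the image of $\alpha$:
\begin{equation*}\bk(E_1^{[n]}\ot\cdots\ot E_k^{[n]})\simeq\mc K\cap j_*j^*(\im\alpha).\tag{B}\end{equation*}
For smooth $X$, (A) and (B) are Scala's two main theorems. The saturation cannot be omitted, as Proposition \ref{counter} shows, so the literal extension of the second theorem is false.

The main step is a vanishing theorem. Let $V$ and $P$ be the tautological and the Procesi bundle on $M=[\CC^2/\Gamma]^{[n]}$. We show that, for every finite $\Gamma\subset SL_2(\CC)$,
$$H^i(M,P\ot V^{\ot k})=0\qquad\text{for all }i>0,\ k\ge0.$$
Haiman's proof for $\Gamma=1$ uses polygraphs. We instead write $M$ as an open substack of the quotient of an affine scheme and reduce to positive characteristic. There we realize $P$, up to a twist, as a summand of a Cohen--Macaulay sheaf defined on the whole quotient stack, completed at the origin. The weights of this sheaf are small enough for the unstable locus not to contribute to cohomology. The use of weights comes from Teleman \cite{Te} and Halpern-Leistner \cite{HL}, and our bounds have the shape of the windows of \cite{SV,HLS}. The construction of Procesi bundles from Azumaya algebras comes from \cite{BK,BFG,BF,Lo14}. For $\Gamma=1$, Ginzburg \cite{Gi} obtained a Cohen--Macaulay extension of $P$ by Hodge theory.

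Taking invariants gives cohomology formulas. Put $H=H^*(X,\OO_X)$ and $\bar E\cdot\bar F=(\bar E\ot\bar F)/\tors$. For vector bundles $E,F$ on $\X$ and $n\geq 2$,
\begin{equation*}H^*(\X^{[n]},E^{[n]}\ot F^{[n]})\simeq\big(H^*(\bar E)\ot H^*(\bar F)\ot S^{n-2}H\big)\oplus\big(H^*(\bar E\cdot\bar F)\ot S^{n-1}(H/\CC)\big).\tag{C}\end{equation*}
For line bundles $L$ on $\X$ and $A$ on $X$, with $\mc D_A=\mu^*(A^{\boxtimes n}/\perm_n)$ and $0\le k\le n$,
\begin{equation*}H^*(\X^{[n]},\Lambda^kL^{[n]}\ot\mc D_A)\simeq\Lambda^kH^*(\bar L\ot A)\ot S^{n-k}H^*(A).\tag{D}\end{equation*}
Symmetric and exterior powers of cohomology are taken in the graded sense. Together with a theorem of Craw and Yamagishi \cite{CY}, this shows that Scala's formulas hold unchanged on the reduced Hilbert scheme of the singular surface $X$ itself.

Section \ref{prel} sets up the local model and the equivalence. Section \ref{van} proves the vanishing theorem, and Section \ref{image} proves (A) and (B). Sections \ref{inv} and \ref{coh} treat invariants and cohomology. Two technical statements are proved in the appendices.

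\section{Preliminary material}\label{prel}

We work over $\CC$ unless otherwise stated.

\subsection{Hilbert schemes of points on an orbifold surface}\label{hilb}
Let $X$ be a connected quasi-projective surface with Du Val singularities. Let $\X$ be the smooth Deligne--Mumford stack with coarse space $X$ which agrees with $X$ over $X_\reg$. We denote by $\X^{[n]}$ the closure of $(X_\reg)^{[n]}$ in the Hilbert scheme of $\X$ \cite{OS}; the other components of that scheme are not considered here. The tautological bundle $E^{[n]}$ is the direct image of the pull-back of $E$ to the universal substack. It has rank $n\operatorname{rk}E$.

The local model is as follows. Let $\Gamma\subset SL_2(\CC)$ be finite, with irreducible representations $\rho_i$ of dimension $\delta_i$, where $\rho_0$ is trivial. Put
$$S=\CC[u,v],\quad R=S^\Gamma,\quad R_i=\Hom_\Gamma(\rho_i,S),\quad\Gamma_n=\Gamma^n\rtimes\perm_n,\quad C=(S^{\ot n})^{\Gamma_n}.$$
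Then $M=[\CC^2/\Gamma]^{[n]}$ parametrizes the invariant ideals $J\subset S$ with $S/J\simeq\CC[\Gamma]^{\oplus n}$. It is smooth and connected. The map $\mu:M\to\Spec C$ is a projective, crepant, semismall resolution, and an isomorphism over the regular locus \cite{Na,Wa,Ku}. The universal quotient of $S\ot\OO_M$ is $V=\bigoplus\rho_i\ot V_i$, where $V_i=(\OO\ot\rho_i^*)^{[n]}$, and $\det V$ is ample. For $n=1$ we obtain the minimal resolution $Y$ of $\Spec R$.

Over the completion of $S^nX$ at a cycle $\sum n_ax_a$, substacks decompose according to their support. Thus $\X^{[n]}$ becomes a product of local models, and $E^{[n]}$ becomes a direct sum of pull-backs of bundles $V_i$. Statements that are local on $S^nX$ can therefore be checked on $M$.

In particular, for $n\ge2$ and $\Gamma\ne1$, there are two singular points of codimension two in $\Spec C$.
\begin{itemize}
\item At the \emph{diagonal point}, two points collide in the smooth locus. Transversally $\mu$ resolves an $A_1$ singularity. On the exceptional line, $V$ is a sum of copies of $\OO$ and $\OO(1)$, and $V_0=\OO^{n-1}\oplus\OO(1)$.
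\item At the \emph{orbifold point}, one point reaches the origin. Transversally $\mu$ is $Y\to\Spec R$, and $V_0$ is trivial over the local ring of this point.
\end{itemize}

\subsection{The quiver description}\label{quiver}
Orient the McKay graph of $\Gamma$, obtaining a quiver $Q$. Put
$$G=\prod_i GL_{n\delta_i},\qquad N=\operatorname{Rep}(Q,n\delta)\oplus\CC^n,\qquad\Aa=T^*N,$$
where $\CC^n$ is the space of framing vectors at the vertex $0$. Then $\dim N=\dim G+n$. The zero scheme $\mc N\subset\Aa$ of the moment map is a complete intersection of codimension $\dim G$ \cite{CB,GG}. Let $\Aa^s$ be the open set where the framing vector generates the representation of the doubled quiver. Then $\mc N^s=\mc N\cap\Aa^s$ is a principal $G$-bundle over $M$, and $V_i$ is associated with the standard representation of the $i$-th factor \cite{Wa,Ku}. We use the same letter for a representation and its associated bundle.

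For a dimension vector $0\ne b\le n\delta$, let $\lambda_b$ be a cocharacter of $G$ whose weights on $V_i$ are $1$, with multiplicity $b_i$, and $0$. Its weights on $\Aa$ and on $\g=\operatorname{Lie}G$ lie in $\{-1,0,1\}$. Let $d(b)$ and $e(b)$ be the respective multiplicities of the weight $1$. Let $t(b)=\sum_i b_i^2-\sum_{i\to i'}b_ib_{i'}$ be the Tits form, which is positive semidefinite with radical $\mathbb Z\delta$. With $b'=n\delta-b$ we have
\begin{equation}\label{de}
d(b)-2e(b)=b_0+\sum_{i\to i'}(b'_ib_{i'}+b_ib'_{i'})-2\sum_ib'_ib_i=b_0+2t(b)>0.
\end{equation}
The following form of Teleman's quantization theorem holds over any algebraically closed field. It is proved in Appendix \ref{appA}.

\begin{lemma}\label{weights}
Let $\Aa'$ be either $\Aa$ or its base change to the completion of $\OO(\Aa)^G$ at the origin. Let $F$ be an equivariant coherent sheaf on $\Aa'$. Suppose that, for every $b$ and every point $x$ of the fixed locus of $\lambda_b$, all weights of $\lambda_b$ on $\Tor_*^{\Aa'}(F,k(x))$ are greater than $e(b)-d(b)$. Then $H^*(G,H^0(\Aa',F))\simeq H^*([\Aa'^s/G],F)$.
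\end{lemma}

\begin{crl}\label{spherical}
We have $\OO(\mc N)^G=C$. The bundle $V^{\ot k}$ has no higher cohomology, and $C\ot S^{\ot k}\to H^0(M,V^{\ot k})$ is surjective.
\end{crl}
\begin{proof}
The Koszul resolution of $\OO_{\mc N}\ot V^{\ot k}$ has weights at least $-e(b)$. By \eqref{de} the lemma applies, and gives $H^*(M,V^{\ot k})=(\OO(\mc N)\ot V^{\ot k})^G$. By the first fundamental theorem of invariant theory, this module is generated over the invariants by tensor products of paths applied to the framing vector. These are the sections coming from $S^{\ot k}$.
\end{proof}

For $n=1$ the surjection factors through the tensor product over $R$, and is then generically bijective with torsion-free target. Hence
\begin{equation}\label{none}
H^0(Y,V_{i_1}\ot\cdots\ot V_{i_k})=(R_{i_1}\ot_R\cdots\ot_RR_{i_k})/\tors.
\end{equation}

\subsection{The McKay equivalence}
Consider the $\Gamma_n$-equivariant sheaf of algebras
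$$P=(S^{\ot n}\ot_C\OO_M)^{\vee\vee}.$$
We shall recognize it by the following variant of the theory of full sheaves \cite{AV}. The proof applies equally after completing $C$ at the origin and after reduction to large characteristic.

\begin{lemma}\label{full}
Let $F$ be a vector bundle on $M$ such that $R^1\mu_*(F\ot V^\vee)$ and $R^1\mu_*(F^\vee)$ vanish at all points of codimension two. Then $F\simeq(\mu^*((\mu_*F)^{\vee\vee}))^{\vee\vee}$, naturally in $F$.
\end{lemma}
\begin{proof}
By semismallness, every point of codimension one of $M$ lies over a point of codimension at most two. It suffices to show that, over such a point, $F$ is globally generated and $\mu_*F$ is reflexive. We may thus assume that $\mu$ is the minimal resolution of a strictly henselian rational double point.

Let $F''$ be the cokernel of $\mu^*\mu_*F\to F$. A globally generated sheaf has no $H^1$, so $H^0(F'')=0$. If $F''\ne0$, its support is therefore a complete curve. Since $\det V$ is ample, Riemann--Roch gives $\chi(F''\ot V^\vee)<\operatorname{rk}(V)\chi(F'')\le0$. This is impossible, because $H^1(F''\ot V^\vee)$ is a quotient of $H^1(F\ot V^\vee)=0$.

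The first cohomology group of $F$ with support in the exceptional fibre is dual to $H^1(F^\vee)=0$. So sections of $F$ extend across that fibre, and $\mu_*F$ is reflexive.
\end{proof}

\begin{theorem}[Bezrukavnikov--Kaledin, Losev]\label{procesi}
The sheaf $P$ is locally free, and $\mathbf R\Gamma(P\ot-):\mathbf D^b(M)\to\mathbf D^b_{\Gamma_n}(\CC^{2n})$ is an equivalence. For $n=1$ we have $P=V$.
\end{theorem}
\begin{proof}
By \cite{BK} and \cite[Theorem 1.2]{Lo14}, there is a bundle $F$ inducing such an equivalence, with no higher self-extensions and with
$$\End F=S^{\ot n}\rtimes\Gamma_n,\qquad F^{\Gamma_n}=\OO_M,\qquad F^{\Gamma_{n-1}}=V.$$
Then $H^0(F)=S^{\ot n}$. Since $\OO_M$ and $V$ are summands of $F$, Lemma \ref{full} gives $F=P$. For $n=1$, apply the same lemma to $V$, whose module of sections is $S$.
\end{proof}

Let $B\subset\X^{[n]}\times\X^n$ be the closure of the set of pairs $(\{x_1,\dots,x_n\},(x_1,\dots,x_n))$ with distinct $x_i\in X_\reg$. Let $q$ and $p$ be its projections, and let $\mc P$ be the $S_2$-hull of $\OO_B$. In the local model $\OO_B$ is $S^{\ot n}\ot_C\OO_M$ modulo torsion, so $\mc P$ is $P$. Define
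$$\bk=\mathbf Rp_*(\mc P\ot^L\mathbf Lq^*-):\mathbf D^b(\X^{[n]})\longrightarrow\mathbf D^b_{\perm_n}(\X^n).$$
This functor and its adjoint are integral functors relative to $S^nX$, so they commute with flat base change on $S^nX$. The adjunction maps are isomorphisms over each completed local ring by Theorem \ref{procesi}. Hence $\bk$ is an equivalence. For smooth $X$ we have $\mc P=\OO_B$ by \cite{Ha01}, and $\bk$ is the functor of \cite{Sc09}.

\section{The vanishing theorem for wreath products}\label{van}

\begin{theorem}\label{vanishing}
For every finite $\Gamma\subset SL_2(\CC)$, every $n\ge1$ and every $k\ge0$, we have $H^i(M,P\ot V^{\ot k})=0$ for all $i>0$.
\end{theorem}

The case $\Gamma=1$ is in \cite{Ha02}, and the case $n=1$ follows from Corollary \ref{spherical}. In this section we assume $\Gamma\ne1$ and $n\ge2$.

\subsection{Reduction to positive characteristic}\label{modl}
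Let $D$ be the Weyl algebra of differential operators on $N$, and let $W$ be the Weyl algebra of the symplectic space $\CC^{2n}$. Both carry the Bernstein filtration. For $\xi\in\g$, let $\xi_N\in D$ be the derivation by which $\xi$ acts on $\OO(N)$. Writing characters additively, put
$$\sigma=\sum_i\frac{\delta_i}{|\Gamma|}\det V_i-\frac12\det V_0,\qquad\nu(\xi)=\xi_N+\frac12\operatorname{tr}_{N^*}(\xi)+\sigma(\xi),$$
$$\mc Q=D/\nu(\g)D,\qquad\mc Q'=D/D\nu(\g),\qquad\mc A=\mc Q^G.$$
Since $\mc N$ is a complete intersection, $\mc Q$ and $\mc Q'$ have associated graded $\OO(\mc N)$, and they are resolved by Chevalley--Eilenberg complexes with terms $\Lambda^r\g\ot D$. The algebra $\mc A$ acts on $\mc Q$ from the left.

We use the following theorem \cite[\S6.2]{Lo12}, see also \cite{EGGO}: \emph{there is an isomorphism of filtered algebras $W^{\Gamma_n}\simeq\mc A$.} It is the description of the spherical symplectic reflection algebra as a quantum Hamiltonian reduction, in the case where all reflection parameters are zero. Replacing $\sigma$ by $-\sigma$ replaces $\mc A$ by its opposite, so the statement does not depend on sign conventions. Moreover $W\rtimes\Gamma_n$ is simple, hence Morita equivalent to $W^{\Gamma_n}$. In particular $W$ is a finitely generated projective $W^{\Gamma_n}$-module.

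Spread these data out over a finitely generated subring of $\CC$, and specialize to an algebraically closed field $\FF$ of characteristic
$$\ell\gg0,\qquad\ell\equiv-1\pmod{2|\Gamma|}.$$
The geometric descriptions in \S\S\ref{hilb}--\ref{quiver}, the formula defining $P$ and the Morita equivalence persist. Lemma \ref{weights} still gives $\OO(\mc N)^G=C$. The filtered homomorphism $W^{\Gamma_n}\to\mc A$ specializes too. It remains bijective, because the composite $C\to\operatorname{gr}\mc A\subseteq\OO(\mc N)^G$ is the specialization of an isomorphism. We now work over $\FF$.

A superscript $(1)$ denotes Frobenius twist, and $G_1$ is the kernel of $G\to G^{(1)}$. The $G_1$-modules are the modules over the restricted enveloping algebra $\uu$ of $\g$. We need the following facts from \cite{Ja}.
\begin{enumerate}
\item[(G1)] Modules with a good filtration are $G$-acyclic, and their class is closed under tensor products and summands. It contains the characters, the $V_i$ and the $V_i^*$. It contains $\OO(\Aa)$ by the Cauchy filtration, and $\Lambda^r\g$ because $\ell>\dim G$.
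\item[(G2)] The Steinberg module $\St$ is self-dual, and is projective and injective over $G_1$. If a $G^{(1)}$-module $T$ has a good filtration, so does the $G$-module $\St\ot T$.
\item[(G3)] For a $G$-module that is projective over $G_1$, the norm map is a $G$-isomorphism from $G_1$-coinvariants to $G_1$-invariants.
\end{enumerate}

The algebra $D$ is Azumaya over its centre $\OO(\Aa^{(1)})$. The central elements $\nu(\xi)^\ell-\nu(\xi^{[\ell]})$ are the equations of $\mc N^{(1)}$; see \cite{BFG}. Put $Z=\OO(\mc N^{(1)})$ and let $D_Z$ be the restriction of $D$ to $\mc N^{(1)}$. Then $\mc Q$ and $\mc Q'$ are $D_Z$-modules, and $\nu$ induces a homomorphism $\uu\to D_Z$. By the choice of $\ell$, the character
$$\kappa=(\ell+1)\sigma-\frac{\ell-1}2\det N^*$$
is integral, and $\nu(\xi)=\xi_N+\kappa(\xi)$. Put
$$\mc B_0=\kappa\ot\OO(N)/(f^\ell:f\in N^*),\qquad U=\St\ot\St\ot\kappa.$$
The fibre of $D$ at the origin is $\End\mc B_0$, and $\g$ acts on the $G$-module $\mc B_0$ through $\nu$. The cocharacter $\lambda_b$ has $d(b)$ nonzero weights on $N$, so its extreme weights on $\mc B_0$ are
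\begin{equation}\label{Bweights}
(\ell+1)\langle\sigma,\lambda_b\rangle\pm\frac{\ell-1}2\,d(b).
\end{equation}

A hat will denote base change from $C^{(1)}=Z^G$ to its completion $\hat C$ at the origin. We write $\hat M$ for the base change of $M^{(1)}$, and keep the names $V$, $V_i$, $P$ for the corresponding bundles on $\hat M$. The next statement is proved in Appendix \ref{appB}.

\begin{pps}\label{split}
The $G$-equivariant $\hat D_Z$-module $\hat D_Z\ot_\uu U$ has an equivariant direct summand $\mc B$ which is locally free over $\hat Z$, has fibre $\mc B_0$ at the origin, and satisfies $\hat D_Z=\End_{\hat Z}\mc B$.
\end{pps}

\subsection{A Cohen--Macaulay sheaf and its weights}
Define
$$\mc E=\hat{\mc Q}\ot_{\hat D_Z}\mc B=\mc B/\nu(\g)\mc B,\qquad\mc E^\vee=\Hom_{\hat Z}(\mc E,\hat Z).$$
The Lie algebra acts on $\mc B$ through $\nu$, so $\mc E$ is $G^{(1)}$-equivariant. It carries a commuting left action of $\hat{\mc A}$.

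\begin{lemma}\label{Elemma}
There are equivariant isomorphisms $\Hom_Z(\mc Q,Z)\simeq\mc Q'$, $\hat{\mc Q}\simeq\mc E\ot\mc B^\vee$ and $\hat{\mc Q}'\simeq\mc E^\vee\ot\mc B$. On the stable locus, $\mc E$ descends to a vector bundle of rank $\ell^n$ on $\hat M$.
\end{lemma}
\begin{proof}
The reduced trace identifies $D$ with its dual over the centre. Since $\det\g$ is trivial, the dual of the Chevalley--Eilenberg resolution of $\mc Q$ is that of $\mc Q'$, shifted by $\dim G$. Duality for the complete intersection $\mc N^{(1)}\subset\Aa^{(1)}$ gives the first isomorphism. The second is Morita theory, and the third follows by dualizing.

The resolution of $\mc Q$ has length $\dim G$, so $\mc Q$ is a maximal Cohen--Macaulay $Z$-module. It is therefore locally free on the stable locus, which is smooth. Passing to the associated graded preserves the generic rank on the closure of this locus. Hence $\mc Q$ has the same rank there as $\OO(\mc N)$, namely $\ell^{\dim G+2n}$. The rank of $\mc B$ is $\ell^{\dim G+n}$.
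\end{proof}

Put $s(b)=|\Gamma|^{-1}\sum_i\delta_ib_i-b_0$, so that $\langle\sigma,\lambda_b\rangle=s(b)+b_0/2$.

\begin{lemma}\label{roots}
If $b\in\mathbb Z\delta$, then $s(b)=t(b)=0$. Otherwise $|s(b)|<t(b)$.
\end{lemma}
\begin{proof}
Since $\sum\delta_i^2=|\Gamma|$, both functions factor through the quotient by $\mathbb Z\delta$, which is the finite root lattice. A finite root $\beta$ has $\beta_0=0$ and $|\beta_i|\le\delta_i$, so $|s(\beta)|<1$. Write the class of $b$ as a sum of $r\geq1$ roots, with $r$ minimal. No two of these roots have negative inner product, since their sum would be a root or zero. Thus $t(b)\ge r>|s(b)|$.
\end{proof}

\begin{pps}\label{acyclic}
For every $k\ge0$, the following bundles on $\hat M$ have no higher cohomology:
$$\mc E\ot V^{\ot k},\qquad\mc E\ot V^{\ot k}\ot(\det V_0)^{-1},\qquad\mc E\ot V^\vee,\qquad\mc E^\vee\ot\det V_0.$$
\end{pps}
\begin{proof}
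\emph{Step 1: group cohomology.} Let $T$ be a $G^{(1)}$-module with a good filtration. By Proposition \ref{split} and (G3), $\mc E$ is a summand of $\hat{\mc Q}\ot_\uu U\simeq(\hat{\mc Q}\ot U)^{G_1}$. Dually, $\mc E^\vee$ is a summand of $(\hat{\mc Q}'\ot U^*)^{G_1}$. Since $\mc Q\ot U$ is injective over $G_1$,
$$H^i\big(G^{(1)},(\mc Q\ot U)^{G_1}\ot T\big)=H^i(G,\mc Q\ot U\ot T).$$
The module on the right has a finite left resolution by the modules $\Lambda^r\g\ot D\ot U\ot T$. These are acyclic by (G1) and (G2), because $\operatorname{gr}D=\OO(\Aa)$. The same argument applies to $\mc Q'\ot U^*$. By flat base change, the $\hat Z$-modules $\mc E\ot T$ and $\mc E^\vee\ot T$ are $G^{(1)}$-acyclic.

\emph{Step 2: weights.} Fix $b$, and abbreviate $d(b),e(b),s(b),t(b)$ to $d,e,s,t$. We first check that the fixed locus of $\lambda_b$ in $\Spec\hat Z$ is connected. It is a retract of the closed subscheme $L$ where the components of positive weight vanish. A connected component $L'$ of $L$ is stable under a parabolic subgroup, so $G\cdot L'$ is closed. Every nonempty closed invariant subset of $\Spec\hat Z$ contains the origin. Hence $L'$ contains the origin, and $L$ is connected.

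Consequently, at every fixed point $x$ the fibre $\mc B_x$ has the same weights as $\mc B_0$. Lifting a basis of weight vectors trivializes $\mc B$ equivariantly for $\lambda_b$ near $x$. So, with $\Tor$ computed over the ambient space as in Lemma \ref{weights},
$$\Tor_*(\hat{\mc Q},k(x))\simeq\Tor_*(\mc E,k(x))\ot\mc B_x^*.$$
The left side is a subquotient of $\Lambda^\bullet\g\ot\mc B_x\ot\mc B_x^*$. Comparing lowest weights, we see that the $G$-weights of $\Tor_*(\mc E,k(x))$ are at least $-e$ plus the lowest weight of $\mc B_0$. The same holds for $\mc E^\vee$ and $\mc B_0^*$. To obtain $G^{(1)}$-weights we divide by $\ell$. By \eqref{Bweights} and \eqref{de}, these weights exceed the threshold $e-d$ by at least
$$m_\pm=d-e+\frac1\ell\Big(-e\pm(\ell+1)\langle\sigma,\lambda_b\rangle-\frac{\ell-1}2d\Big)=\Big(1+\frac1\ell\Big)\Big(t+\frac{b_0}2\pm\langle\sigma,\lambda_b\rangle\Big),$$
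with the sign $+$ for $\mc E$ and $-$ for $\mc E^\vee$. That is,
$$m_+=(1+1/\ell)(t+s+b_0),\qquad m_-=(1+1/\ell)(t-s).$$

\emph{Step 3: conclusion.} Lemma \ref{roots} gives $t+s+b_0\ge b_0$. Also $t+s+b_0\ge1$: indeed $s+b_0>0$, and either $t\ge1$ or $b$ is a positive multiple of $\delta$. Thus $m_+>\max(1,b_0)$. The same lemma gives $m_-+b_0>0$. The weights of $V^{\ot k}$ are nonnegative, those of $V^\vee$ are at least $-1$, and $\det V_0$ has weight $b_0$. So Lemma \ref{weights} applies to all four sheaves, and Step 1 finishes the proof.
\end{proof}

\subsection{Comparison with the Procesi bundle}

\begin{pps}\label{summand}
For some $a\in\{0,1\}$, the bundle $P\ot(\det V_0)^a$ on $\hat M$ is a direct summand of a finite sum of copies of $\mc E$.
\end{pps}
\begin{proof}
\emph{Step 1: centres.} Let $Z(W)$ be the centre of $W$, a polynomial ring in $2n$ variables. The map from $C^{(1)}$ to the centre $Z(W)^{\Gamma_n}$ of $\mc A=W^{\Gamma_n}$ is bijective, because on associated graded algebras it identifies $C^{(1)}$ with the $\ell$-th powers in $C$. Put $O=Z(W)\ot_{C^{(1)}}\hat C$. This ring is regular, finite of degree $|\Gamma_n|$ over $\hat C$, and \'etale in codimension one. By purity of the branch locus, each local factor of $O$ gives the universal cover of the regular locus of $\Spec\hat C$. The completion of $(S^{\ot n})^{(1)}$ gives this cover too, and has the same degree as $O$. So it is isomorphic to $O$ as a $\hat C$-algebra.

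\emph{Step 2: a bundle of rank $|\Gamma_n|$.} The Azumaya algebra $\hat W$ over the complete local ring $O$ is an algebra of $\ell^n\times\ell^n$ matrices. Choose a primitive idempotent $\varepsilon$ in it and put
$$P'=\varepsilon\hat W\ot_{\hat{\mc A}}\mc E.$$
Since $W$ is projective over $\mc A$, the bundle $P'$ is a summand of a finite sum of copies of $\mc E$. It carries an action of $O$. Generically $\mc A$ is central simple of dimension $\ell^{2n}$, so $P'$ has rank $(|\Gamma_n|\ell^n)\,\ell^n/\ell^{2n}=|\Gamma_n|$. In other words it has generic rank one over $O$. By Proposition \ref{acyclic},
\begin{equation}\label{two}
R^1\mu_*(P'\ot V^\vee)=0,\qquad R^1\mu_*(P'^\vee\ot\det V_0)=0.
\end{equation}

\emph{Step 3: the diagonal point.} Pass to the strict henselization of $\hat C$ at the diagonal point. By \eqref{two}, the restriction of $P'$ to the exceptional line is a sum of line bundles with degrees in $\{0,1,2\}$. The algebra $O$ splits into $|\Gamma_n|/2$ regular double covers of the $A_1$ singularity, and $P'$ splits accordingly into bundles of rank two. Away from the exceptional line, each of these is the direct image of the structure sheaf of the double cover. Its determinant is thus the nontrivial element of the local class group, and has odd degree on the line. So each splitting type is $(0,1)$ or $(1,2)$.

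The group $\Gamma_n$ acts $O$-semilinearly on $\hat W\ot_{\hat{\mc A}}\mc E\simeq(P')^{\oplus\ell^n}$ and permutes the double covers transitively. Hence all the splitting types are equal, say to $(a,a+1)$.

\emph{Step 4: identification.} Put $F=P'\ot(\det V_0)^{-a}$. At the diagonal point, $F\ot V^\vee$ and $F^\vee$ have all degrees at least $-1$ on the exceptional line, whose conormal bundle is $\OO(2)$. Their first direct images vanish there by the theorem on formal functions. At the orbifold point they vanish by \eqref{two}, since $\det V_0$ is trivial there. Finally $(\mu_*F)^{\vee\vee}$ is reflexive of rank one over the regular local ring $O$, hence isomorphic to $O$. Lemma \ref{full} and Step 1 give $F\simeq P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
By Propositions \ref{acyclic} and \ref{summand}, $P\ot V^{\ot k}$ has no higher cohomology on $\hat M$, for either value of $a$. Its cohomology groups on $M^{(1)}$ are finitely generated modules over $C^{(1)}$, graded by the scaling action on the plane. Such a module vanishes if its completion does. Now take an invariant affine cover of the model of $M$ over the ring of definition. In each degree of the grading, the \v Cech complex of $P\ot V^{\ot k}$ is a bounded complex of flat modules with finitely generated cohomology. Semicontinuity gives the vanishing over $\CC$.
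\end{proof}

\section{The McKay transform of a tensor product of tautological bundles}\label{image}

We return to the surface $X$ and to the sheaves $E_I$ of the introduction. Here torsion means the subsheaf of sections vanishing at all generic points of $\Delta_I$. The differential of $\mc C_E^\bullet$ is
$$(\partial x)_I=\sum_{i\in I}(-1)^{\#\{h\in I:\,h<i\}}\,x_{I\setminus\{i\}}|_{\Delta_I}.$$
It is well defined because every component of $\Delta_I$ meets $X^n_\reg$, where there is no torsion. A permutation acts with the sign of the induced reordering of $I$, as in \cite[\S2.2]{Sc09}.

\subsection{Degree zero}
Fix vector bundles $E_1,\dots,E_k$ on $\X$. Put $T=E_1^{[n]}\ot\cdots\ot E_k^{[n]}$, and let
$$\alpha:\bigotimes_{h=1}^k\ker(\mc C^0_{E_h}\to\mc C^1_{E_h})\longrightarrow\mc K=\Big(\bigotimes_{h=1}^k\mc C^0_{E_h}\Big)\Big/\tors$$
be the natural map. Recall that $j$ is the inclusion of $X^n_\reg$.

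\begin{lemma}\label{degzero}
We have $\mc H^0(\bk(T))\simeq\mc K\cap j_*j^*(\im\alpha)$, the intersection being taken in $j_*j^*\mc K$.
\end{lemma}
\begin{proof}
Put $\mc F=\mc H^0(\bk(T))$. Both $\mc F$ and $\mc K$ are torsion free, and they agree canonically at tuples of distinct smooth points. We compare them inside their common sheaf of rational sections.

On $U_1=X^n_\reg$ we have $\mc F=\im\alpha$, by Scala's theorem \cite[\S2.3]{Sc09}. That theorem is stated for one line bundle, but it is local on the symmetric product and additive in each factor, so it covers arbitrary $E_h$.

Let $U_2\subset\X^n$ be the locus of tuples with distinct images in $X$. We work in the local model. By \eqref{none} and the K\"unneth formula, $\mc K$ is the module of sections of the vector bundle
$$\bigoplus_{\phi:\{1,\dots,k\}\to\{1,\dots,n\}}\ \mathop{\boxtimes}_{i=1}^n\Big(V\ot\bigotimes_{\phi(h)=i}E_h^{[1]}\Big)$$
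on $Y^n$. Over distinct points, $M$ coincides with $Y^n/\perm_n$, and $P\ot T$ coincides with the direct image of this bundle. So $\mc F=\mc K$ on $U_2$. The inverse image in $Y^n$ of the big diagonal of $X^n$ has codimension two. Hence a rational section of $\mc K$ that is regular on $U_2$ is regular everywhere, and in particular $\mc F\subseteq\mc K$.

The complement of $U_1\cup U_2$ has codimension at least four. By semismallness, the corresponding subset of $M$ has codimension at least two. Since $P\ot T$ is locally free, a rational section lies in $\mc F$ as soon as it does so on $U_1$ and on $U_2$.
\end{proof}

\subsection{A single tautological bundle}

\begin{theorem}\label{thmA}
Let $X$ be a quasi-projective surface with Du Val singularities and $E$ a vector bundle on $\X$. Then $\bk(E^{[n]})\simeq\mc C_E^\bullet$ in $\mathbf D^b_{\perm_n}(\X^n)$.
\end{theorem}
\begin{proof}
By Theorem \ref{vanishing}, $\bk(E^{[n]})$ is a sheaf. The sheaf $\mc C^1_E$ has no nonzero section vanishing on $X^n_\reg$, so Lemma \ref{degzero} identifies $\bk(E^{[n]})$ with $\mc H^0(\mc C_E^\bullet)$. It remains to prove that $\mc C_E^\bullet$ is exact in positive degrees. Near a cycle $\sum n_ax_a$, the complex is the direct sum of the pull-backs of the complexes attached to the points $x_a$. We may therefore work in the local model, with $E=\OO\ot\rho_i^*$.

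On $Y$, let $K$ be the kernel of the locally split surjection $S\ot\OO_Y\to V$. The complex
$$\mc G^\bullet=(S\ot\OO_Y\to V)^{\ot n}\ot V_i,$$
placed in degrees $-1,\dots,n-1$, is a right resolution of $K^{\ot n}\ot V_i$. Its terms are acyclic by Corollary \ref{spherical}. By \eqref{none}, $H^0(\mc G^r)=\mc C^r_E$ for $r\ge0$.

For $r\ge0$, the kernel $\mc Z^r$ of $\mc G^r\to\mc G^{r+1}$ is a quotient of $\mc G^{r-1}$. Since $H^2$ of every quasi-coherent sheaf on $Y$ vanishes, $H^1(\mc Z^r)=0$. Thus $H^0(\mc G^r)\to H^0(\mc Z^{r+1})$ is onto for $r\ge0$, as required.
\end{proof}

The proof also gives, in the local model, an exact sequence
\begin{equation}\label{extra}
S^{\ot n}\ot R_i\longrightarrow H^0(M,P\ot V_i)\longrightarrow H^1(Y,K^{\ot n}\ot V_i)\longrightarrow0.
\end{equation}

\subsection{Any number of factors}

\begin{theorem}\label{thmB}
Let $X$ be a quasi-projective surface with Du Val singularities, and let $E_1,\dots,E_k$ be vector bundles on $\X$. For every $n$, the complex $\bk(E_1^{[n]}\ot\cdots\ot E_k^{[n]})$ is concentrated in degree zero. It is the subsheaf of $\mc K$ formed by the sections whose restriction to $X_\reg^n$ lies in the image of $\alpha$. This identification is natural in the $E_h$ and compatible with permutations of the factors.
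\end{theorem}
\begin{proof}
Theorem \ref{vanishing} and the K\"unneth formula give the first assertion, and Lemma \ref{degzero} gives the second. The last can be checked at tuples of distinct smooth points, where it is clear.
\end{proof}

Over a smooth surface, the image of $\alpha$ is already the whole transform. This fails for the simplest singularity.

\begin{pps}\label{counter}
Let $\Gamma=\{\pm1\}$, $\X=[\CC^2/\Gamma]$, $n=4$ and $E=\OO\ot\CC[\Gamma]$. For some $k$, the map $\bk(E^{[4]})^{\ot k}\to\bk((E^{[4]})^{\ot k})$ is not surjective.
\end{pps}
\begin{proof}
Here $E^{[4]}=V=V_0\oplus V_1$, and the map is the multiplication $H^0(P\ot V)^{\ot k}\to H^0(P\ot V^{\ot k})$. Let $z\in M$ be the ideal $(u,v)^4+(u^2v,uv^2)$. It is fixed by scaling, so fibres at $z$ are graded. The degrees of $V_0(z)$ are $0,2,2,2$, and those of $V_1(z)$ are $1,1,3,3$.

Let $P^\circ\subseteq P(z)$ be the subalgebra generated by the coefficients of the values at $z$ of all sections of $P\ot V$. Suppose the map is surjective for every $k$. Then all sections of $P\ot V^{\ot k}$ take values in $P^\circ\ot V(z)^{\ot k}$. The bundle $(\det V)^m$ is a summand of a tensor power of $V$, and $P\ot(\det V)^m$ is globally generated for large $m$. Hence $P^\circ=P(z)$.

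We now bound the degrees in $P^\circ$. The surface $Y$ is the total space of $\OO_{\mathbb P^1}(-2)$, and we regard equivariant sheaves on it as graded sheaves on $\mathbb P^1$. The sheaf $K$ starts in degree $1$, where $\Gamma$ acts by the sign, and $V_i$ starts in degree $i$. So the last term of \eqref{extra} lies in degrees at least $4+i$. In degree $4+i$, the group $\Gamma^4$ acts on it by the product $\chi$ of the four signs. The degrees of $V_i(z)$ are at most $2+i$. Therefore $P^\circ$ is generated by the image of $S^{\ot4}$ together with elements of degree at least $2$, those of degree $2$ having character $\chi$.

The $\Gamma^4$-invariants of $P(z)$ have even degree, since scaling by $-1$ is the action of $(-1,\dots,-1)\in\Gamma^4$. The $\Gamma^4$-invariants of $P^\circ$ of degree less than $4$ are thus spanned by $1$ and by the quadratic forms in a single one of the four points. They do not contain the two-dimensional irreducible representation $\tau$ of $\perm_4$. Regard $\tau$ as a representation of $\Gamma_4$, and consider the rank two bundle $P_\tau=\Hom_{\Gamma_4}(\tau,P)$. We have shown that $\det P_\tau(z)$ has degree at least $8$.

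On the other hand, over the regular locus of $\Spec C$, both $\det P_\tau$ and $\det V_0$ are the line bundle of the sign character of $\perm_4$. Both have degree $0$ on the exceptional line at the orbifold point. Both have degree $1$ on the exceptional line at the diagonal point, because a transposition has eigenvalues $1,-1$ on $\tau$. The identification therefore has no zero or pole along the two exceptional divisors, and extends to a graded isomorphism on $M$. But $\det V_0(z)$ has degree $6$, a contradiction.
\end{proof}

\section{Invariants}\label{inv}

Since $P^{\Gamma_n}=\OO_M$, the invariant direct image of $\bk(T)$ on $S^nX$ is $\mathbf R\mu_*T$. Theorem \ref{thmB} therefore describes $\mathbf R\mu_*T$ for every tensor product $T$ of tautological bundles, and hence for every Schur functor of one. We make two cases explicit.

For coherent sheaves $F_1,\dots,F_r$ on $X$, let $\Sigma(F_1,\dots,F_r)$ be the direct image of $F_1\boxtimes\cdots\boxtimes F_r\boxtimes\OO$ under the sum map $X^r\times S^{n-r}X\to S^nX$. Let $\Sigma_2(F_1)$ be the direct image of $F_1\boxtimes\OO$ under the map $X\times S^{n-2}X\to S^nX$ given by $(x,z)\mapsto2x+z$.

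\subsection{Two factors}
\begin{theorem}\label{thmC}
For vector bundles $E,F$ on $\X$ and $n\ge2$, the higher direct images of $E^{[n]}\ot F^{[n]}$ under $\mu$ vanish, and there is an exact sequence
$$0\to\mu_*(E^{[n]}\ot F^{[n]})\to\Sigma(\bar E,\bar F)\oplus\Sigma(\bar E\cdot\bar F)\to\Sigma_2(\bar E\cdot\bar F)\to0.$$
The last map is the difference of the two restrictions.
\end{theorem}
\begin{proof}
The middle term is the invariant direct image of $\mc K$. Over $S^nX_\reg$ the sequence is exact by \cite[\S3.5]{Sc09}, since $E$ and $F$ are locally trivial there. The last term has no nonzero section vanishing over $S^nX_\reg$. So a section of the middle term lies in the kernel exactly when its restriction to $S^nX_\reg$ does, and Theorem \ref{thmB} identifies the kernel. The restriction from $\Sigma(\bar E,\bar F)$ is surjective because $\bar E\ot\bar F\to\bar E\cdot\bar F$ is.
\end{proof}

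\subsection{Exterior powers}
\begin{theorem}\label{thmD}
For a line bundle $L$ on $\X$ and $0\le k\le n$, the complex $\mathbf R\mu_*\Lambda^kL^{[n]}$ is the $\perm_k$-alternating part of $\Sigma(\bar L,\dots,\bar L)$, with $k$ arguments.
\end{theorem}
\begin{proof}
By Theorem \ref{thmB} this complex is a sheaf, contained in the $\perm_k$-alternating part of the invariant direct image of $\mc K$. Decompose $\mc K$ according to the maps $\phi$, as in Lemma \ref{degzero}. If $\phi(h)=\phi(h')$ with $h\ne h'$, then the transposition $(h\,h')$ acts trivially on the corresponding summand: it does so generically, and the summand is torsion free. So only injective maps $\phi$ contribute. They form a single $\perm_n$-orbit, and we obtain an inclusion into the stated sheaf.

The sets $S^nX'$, with $X'\subseteq X$ open and affine, cover $S^nX$. Put $R'=\OO(X')$. The sections of the stated sheaf over $S^nX'$ are $\Lambda^k\bar L(X')\ot S^{n-k}R'$. Wedge products of sections of $L^{[n]}$ coming from $\bar L(X')$ give the subspace $\Lambda^k\bar L(X')\ot1$. The $S^nR'$-submodule that it generates is stable under $S^kR'\ot1$ as well. These two algebras together generate $S^kR'\ot S^{n-k}R'$, because $S^{n-k}R'$ is generated by the elements
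$$\sum_{i>k}f(x_i)=\sum_{i\le n}f(x_i)-\sum_{i\le k}f(x_i),\qquad f\in R'.$$
Hence the inclusion is an equality.
\end{proof}

\section{Cohomology}\label{coh}

\begin{theorem}\label{cohom}
Formulas \textup{(C)} and \textup{(D)} hold for every connected quasi-projective surface with Du Val singularities.
\end{theorem}
\begin{proof}
Formula (D) follows from Theorem \ref{thmD}, the projection formula and the K\"unneth formula.

For (C) we argue as in \cite[\S5.1]{Sc09}. Put $H'=H^*(\bar E\cdot\bar F)$. The second restriction in Theorem \ref{thmC} induces the map $m:H'\ot S^{n-1}H\to H'\ot S^{n-2}H$ given, with Koszul signs, by
$$m(y\ot h_1\cdots h_{n-1})=\frac1{n-1}\sum_i\pm\,yh_i\ot h_1\cdots\widehat{h_i}\cdots h_{n-1}.$$
Let $\iota:H'\ot S^{n-2}H\to H'\ot S^{n-1}H$ insert the factor $1\in H$. Filter $H'\ot S^{n-2}H$ by the number $r\le n-2$ of factors allowed to differ from $1$. Then $m\iota$ preserves the filtration and acts on its $r$-th quotient by $(n-1-r)/(n-1)\ne0$. So $m\iota$ is invertible. Thus $m$ is onto, with kernel isomorphic to $\operatorname{coker}\iota=H'\ot S^{n-1}(H/\CC)$. The long exact sequence of Theorem \ref{thmC} now gives (C).
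\end{proof}

\begin{crl}
Let $X^{[n]}$ be the Hilbert scheme of the singular surface $X$, with its reduced structure. Formulas \textup{(C)} and \textup{(D)} hold on $X^{[n]}$ for vector bundles $E,F$ and line bundles $L,A$ on $X$, with the bars omitted and with $E\ot F$ in place of $\bar E\cdot\bar F$.
\end{crl}
\begin{proof}
By \cite[Theorem 1.1]{CY}, $X^{[n]}$ is a normal variety with canonical, hence rational, singularities. Sending a substack to its coarse space defines a projective birational morphism $f:\X^{[n]}\to X^{[n]}$, so $\mathbf Rf_*\OO=\OO$. Moreover $f^*E^{[n]}=(c^*E)^{[n]}$. Apply the projection formula and Theorem \ref{cohom}.
\end{proof}

\appendix
\section{Local cohomology along the unstable locus}\label{appA}

We follow the method of \cite{Te,HL}, checking that it does not require linear reductivity.

\begin{proof}[Proof of Lemma \ref{weights}]
The complement of $\Aa^s$ is stratified by the loci $\Theta_b$ where the framing vector generates a subrepresentation of dimension $n\delta-b$. Each stratum is closed in the complement of those with larger $\sum b_i$. It suffices to show that the equivariant local cohomology of $F$ along each stratum vanishes.

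Let $H_b\subseteq G$ be the parabolic subgroup preserving the weight zero subspaces of $\lambda_b$ in the $V_i$. Let $\Omega\subset\Aa_{\le0}$ be the open set where the framing vector generates exactly these subspaces. Then $\Theta_b=G\times^{H_b}\Omega$; the inverse map records the generated subspaces. Thus $\Theta_b$ is smooth of codimension $d(b)-e(b)$. The variety $\Omega$ is a vector bundle over its fixed locus $\Omega_0$, with fibre coordinates of positive weight. Along $\Omega_0$, the normal bundle $\mathbf n$ of $\Theta_b$ has pure weight $1$. Invariant functions are constant on the fibres of $\Omega\to\Omega_0$, so this description survives the flat base change to $\Aa'$.

The sheaf $F$ is a perfect complex on $\Aa'$. Up to a shift, its local cohomology complex along $\Theta_b$ therefore has an exhaustive increasing filtration with quotients
$$(F\ot^L\OO_{\Theta_b})\ot\det\mathbf n\ot(S^r\mathbf n^\vee)^\vee,\qquad r\ge0.$$
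Let $F_r$ be one of these quotients. By hypothesis, its derived fibres along $\Omega_0$ have strictly positive weights. By the graded Nakayama lemma, $\mathbf R\Gamma(\Omega,F_r)$ has strictly positive weights too.

The equivariant cohomology of $F_r$ on $\Theta_b$ is $H^*(H_b,\mathbf R\Gamma(\Omega,F_r))$. The coordinate ring of the unipotent radical of $H_b$ has nonnegative weights. The Hochschild complex then shows that taking cohomology of this radical preserves strict positivity. Finally $\lambda_b$ is central in the Levi factor, so a module with nonzero weights has no cohomology for that factor. The equivariant cohomology of each $F_r$ therefore vanishes.
\end{proof}

\section{An equivariant splitting of the Weyl algebra}\label{appB}

We keep the notation of \S\ref{modl}. We use the theorem of Touz\'e and van der Kallen \cite{TK} in the following form. If a reductive group $G$ acts on a finitely generated commutative $\FF$-algebra $Z'$, and $F$ is a finitely generated equivariant $Z'$-module, then each $H^i(G,F)$ is finitely generated over $(Z')^G$.

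\begin{proof}[Proof of Proposition \ref{split}]
Since $U$ is projective over $\uu$, the module $\mc U=D_Z\ot_\uu U$ is projective over $D_Z$. The derivative of the diagonal action of $G$ on $\mc U$ is left multiplication by $\nu$. Hence $G_1$ acts trivially on $\mc R=\End_{D_Z}\mc U$, which is thus a $G^{(1)}$-equivariant algebra, finite and locally free over $Z$. Let $\m\subset Z$ be the ideal of the origin. We have
$$\mc U/\m\mc U=\mc B_0\ot U_0,\qquad\mc R/\m\mc R=\End U_0,\qquad\text{where }U_0=(\mc B_0^*\ot U)_{G_1}.$$

The weights of $\mc B_0^*\ot U$ are bounded by a fixed multiple of $\ell$. So the weights of the $G^{(1)}$-modules $U_0$ and $\End U_0$ are bounded independently of $\ell$. For large $\ell$, the linkage principle shows that both modules are semisimple and have good filtrations. The inclusion $\kappa\subset\mc B_0$ of the constants and the self-duality of $\St$ give an invariant surjection $U_0\to\FF$. We may therefore choose an invariant idempotent $\varepsilon_0\in\End U_0$ whose image is a trivial module of dimension one.

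To lift $\varepsilon_0$, we show that $H^1(G^{(1)},\m\mc R)$ vanishes after completion. Let $Z_r$ be the part of $Z$ of degree $r$. Then $\m^r\mc R/\m^{r+1}\mc R=Z_r\ot\End U_0$. This module is $G^{(1)}$-acyclic, by (G1) and the Koszul resolution of $Z$. Hence all the maps
\begin{equation}\label{onto}
H^1(G^{(1)},\m^{r+1}\mc R)\longrightarrow H^1(G^{(1)},\m\mc R)
\end{equation}
are surjective. Apply the finiteness theorem to the Rees algebra $\bigoplus_r\m^r$. It shows that $\bigoplus_rH^1(G^{(1)},\m^{r+1}\mc R)$ is finitely generated over $\bigoplus_r(\m^r)^G$. For large $r$, the image of \eqref{onto} is therefore contained in $\m^G\cdot H^1(G^{(1)},\m\mc R)$. By Nakayama's lemma, the completion of $H^1(G^{(1)},\m\mc R)$ is zero.

It follows that $\hat{\mc R}^G\to(\End U_0)^G$ is surjective. Its source is a finite algebra over the complete local ring $\hat C$, so $\varepsilon_0$ lifts to an invariant idempotent. Let $\mc B\subset\hat{\mc U}$ be the image of this lift. It is projective over $\hat Z$ and has fibre $\mc B_0$ at the origin. The scheme $\Spec\hat Z$ is connected, because $G$ is connected and $\hat Z^G=\hat C$ is local. So $\mc B$ has constant rank $\ell^{\dim N}$, which is the degree of the Azumaya algebra $\hat D_Z$. Therefore $\hat D_Z=\End_{\hat Z}\mc B$.
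\end{proof}

\begin{thebibliography}{99}
\bibitem{AV} M.~Artin and J.-L.~Verdier, \emph{Reflexive modules over rational double points}, Math. Ann. \textbf{270} (1985).
\bibitem{BF} R.~Bezrukavnikov and M.~Finkelberg, \emph{Wreath Macdonald polynomials and the categorical McKay correspondence}, Camb. J. Math. \textbf{2} (2014).
\bibitem{BFG} R.~Bezrukavnikov, M.~Finkelberg and V.~Ginzburg, \emph{Cherednik algebras and Hilbert schemes in characteristic $p$}, Represent. Theory \textbf{10} (2006).
\bibitem{BK} R.~Bezrukavnikov and D.~Kaledin, \emph{McKay equivalence for symplectic resolutions of quotient singularities}, Proc. Steklov Inst. Math. \textbf{246} (2004).
\bibitem{BKR} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001).
\bibitem{CY} A.~Craw and R.~Yamagishi, \emph{Hilbert schemes of points on canonical surfaces}, arXiv:2607.08913.
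\bibitem{CB} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001).
\bibitem{Da} G.~Danila, \emph{Sur la cohomologie d'un fibr\'e tautologique sur le sch\'ema de Hilbert d'une surface}, J. Algebraic Geom. \textbf{10} (2001).
\bibitem{EGGO} P.~Etingof, W.~L.~Gan, V.~Ginzburg and A.~Oblomkov, \emph{Harish-Chandra homomorphisms and symplectic reflection algebras for wreath-products}, Publ. Math. IH\'ES \textbf{105} (2007).
\bibitem{GG} W.~L.~Gan and V.~Ginzburg, \emph{Almost-commuting variety, $\mathcal D$-modules, and Cherednik algebras}, Int. Math. Res. Pap. (2006).
\bibitem{Gi} V.~Ginzburg, \emph{Isospectral commuting variety, the Harish-Chandra $\mathcal D$-module, and principal nilpotent pairs}, Duke Math. J. \textbf{161} (2012).
\bibitem{Ha01} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001).
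\bibitem{Ha02} M.~Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. \textbf{149} (2002).
\bibitem{Ha03} M.~Haiman, \emph{Combinatorics, symmetric functions, and Hilbert schemes}, Current Developments in Mathematics 2002, Int. Press, 2003.
\bibitem{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015).
\bibitem{HLS} D.~Halpern-Leistner and S.~Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. \textbf{33} (2020).
\bibitem{IU} A.~Ishii and K.~Ueda, \emph{The special McKay correspondence and exceptional collections}, Tohoku Math. J. \textbf{67} (2015).
\bibitem{Ja} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem{Kr14} A.~Krug, \emph{Tensor products of tautological bundles under the Bridgeland--King--Reid--Haiman equivalence}, Geom. Dedicata \textbf{172} (2014).
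\bibitem{Kr18} A.~Krug, \emph{Remarks on the derived McKay correspondence for Hilbert schemes of points and tautological bundles}, Math. Ann. \textbf{371} (2018).
\bibitem{Ku} A.~Kuznetsov, \emph{Quiver varieties and Hilbert schemes}, Mosc. Math. J. \textbf{7} (2007).
\bibitem{Lo12} I.~Losev, \emph{Isomorphisms of quantizations via quantization of resolutions}, Adv. Math. \textbf{231} (2012).
\bibitem{Lo14} I.~Losev, \emph{On Procesi bundles}, Math. Ann. \textbf{359} (2014); arXiv:1303.4617.
\bibitem{Na} H.~Nakajima, \emph{Quiver varieties and Kac--Moody algebras}, Duke Math. J. \textbf{91} (1998).
\bibitem{OS} M.~Olsson and J.~Starr, \emph{Quot functors for Deligne--Mumford stacks}, Comm. Algebra \textbf{31} (2003).
\bibitem{Sc09} L.~Scala, \emph{Cohomology of the Hilbert scheme of points on a surface with values in representations of tautological bundles}, Duke Math. J. \textbf{150} (2009); arXiv:0710.3072.
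\bibitem{Sc15} L.~Scala, \emph{Higher symmetric powers of tautological bundles on Hilbert schemes of points on a surface}, arXiv:1502.07595.
\bibitem{SV} \v S.~\v Spenko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017).
\bibitem{Te} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000).
\bibitem{TK} A.~Touz\'e and W.~van der Kallen, \emph{Bifunctor cohomology and cohomological finite generation for reductive groups}, Duke Math. J. \textbf{151} (2010).
\bibitem{Wa} W.~Wang, \emph{Hilbert schemes, wreath products, and the McKay correspondence}, arXiv:math/9912104.
\end{thebibliography}
\end{document}
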